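\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{CoroC}{Corollary C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mstr}{M_{\mathrm{str}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spl}{split}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Solyanik estimates for convex density bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hagelstein and Parissis that the Tauberian constants of a homothecy invariant density basis of convex sets in $\R^n$ tend to one as the level tends to one. The convergence takes place at a power rate, so the halo function of every such basis is locally H\"older continuous. The proof rests on a localisation principle which we derive from the signed partition of unity of Parcet and Rogers.
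\end{abstract}

\maketitle

\section*{Introduction}

Let $n\ge2$. By a \emph{convex basis} we mean a nonempty collection $\B$ of nonempty, bounded, open, convex subsets of $\R^n$ which is invariant under the homothecies $R\mapsto x+tR$ with $x\in\R^n$ and $t>0$. Its maximal operator and its \emph{Tauberian constants} are given by
$$
M_\B f(x)=\sup_{x\in R\in\B}\frac1{|R|}\int_R|f|,\qquad
C_\B(\alpha)=\sup_{0<|E|<\infty}\frac{|\{M_\B\chi_E>\alpha\}|}{|E|},
$$
where $0<\alpha<1$. If the Lebesgue density theorem holds with the members of $\B$ in place of balls, then $\B$ is called a \emph{density basis}. Busemann and Feller~\cite{BF} proved that this happens if and only if every $C_\B(\alpha)$ is finite (see also \cite{G}). Hagelstein and Stokolos \cite{HS} proved that if a single $C_\B(\alpha)$ is finite, then $M_\B$ is bounded on $L^p(\R^n)$ for all sufficiently large $p$.

These theorems say that a union of members of $\B$, each almost filled by~$E$, has measure at most a constant times $|E|$. They do not say that the union is itself almost filled by $E$, and this leaves two questions about a convex density basis:
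\begin{itemize}
\item[(i)] Does $C_\B(\alpha)$ tend to one as $\alpha$ tends to one?
\item[(ii)] If so, is $C_\B(\alpha)-1$ controlled by a power of $1-\alpha$?
\end{itemize}

Statements of this kind are called \emph{Solyanik estimates}. For the basis of rectangles with sides parallel to the axes, whose maximal operator we denote by $\Mstr$, Solyanik \cite{So} (see also \cite[Theorem 2]{HP1}) proved that
\begin{equation}\label{sol}
|\{\Mstr\chi_E>1-\delta\}\setminus E|\le C_n\,\delta^{1/n}|E|,\qquad 0<\delta\le1/2 .
\end{equation}
Closely related estimates are used in the study of Journ\'e's lemma \cite{CLMP}. Hagelstein and Parissis \cite{HP1} treated Euclidean balls, and Huang \cite{Hu} has recently obtained sharp discrete and ergodic versions. Without convexity the answer to (i) can be negative, even when the maximal operator is of weak type $(1,1)$; see \cite{BH}.

Hagelstein and Parissis conjectured that the answer to (i) is positive for every convex density basis \cite[Conjecture 2]{HP1}, and in support of this they proved that $|\{M_\B\chi_E=1\}|=|E|$. To our knowledge the conjecture was open even for the example which they single out, that of rectangles in lacunary directions. We will answer both questions positively in every dimension.

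Unlike an $L^p$ bound, a Solyanik estimate does not pass from one operator to another which it dominates up to a constant. We will nevertheless prove an analogue, for these estimates, of the localisation principle of Parcet and Rogers \cite{PR} for directional maximal operators. The quantity to be localised is defined, for $\cS\subset\B$ and $0<\delta\le 1$, by
$$
\theta_\cS(\delta)=\sup\frac{|U\setminus E|}{|U|}.
$$
Here the supremum is over measurable sets $E$ and finite unions $U$ of homothetic copies $R$ of members of $\cS$, each satisfying $|R\setminus E|\le\delta|R|$. Throughout, an empty supremum is zero.

The role of the direction of a convex set $R$ is played by the norm
$$
h_R(\xi)=\sup_{x,y\in R}\xi\cdot(x-y).
$$
A \emph{frame of dimension $d$} is a list $V_1,\dots,V_r$ of nonzero subspaces of $\R^n$ whose sum is direct and $d$--dimensional. Each $V_j$ carries a Euclidean norm $|\cdot|$, which need not be the one inherited from $\R^n$. The \emph{widths} of $R$ are
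$$
w_j(R)=\max\{h_R(\xi):\xi\in V_j,\ |\xi|=1\},
$$
and for $A\ge1$ we say that $\cS$ is \emph{$A$--round} if
$$
h_R(\xi)\ge A^{-1}w_j(R)|\xi|\quad\text{for all}\quad R\in\cS,\ \ \xi\in V_j,\ \ 1\le j\le r .
$$
For $\sigma=(j,k)$ in $\Sigma=\{(j,k):1\le j<k\le r\}$, we partition $\cS$ into the \emph{segments}
$$
\cS_{\sigma,i}=\Big\{R\in\cS\,:\,2^i\le\frac{w_j(R)}{w_k(R)}<2^{i+1}\Big\},\qquad i\in\Z .
$$
If the $V_j$ are the coordinate axes, then every family is $1$--round, and for very thin tubes these are essentially the segments of \cite{PR}.

\begin{TheoA}
Let $\B$ be a convex basis for which $M_\B$ is bounded on $L^p(\R^n)$, where $2\le p<\infty$, and let $\cS\subset\B$ be $A$--round with respect to a frame of dimension $n$. Then, with $a=1/(n^3+n)$,
$$
\theta_\cS(\delta)\le C\Big(\lambda^{a}+\lambda^{-p-1}\sup_{\sigma\in\Sigma}\,\sup_{i\in\Z}\,\theta_{\cS_{\sigma,i}}(\delta)\Big),\qquad 0<\delta\le\lambda\le1,
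$$
where $C$ depends only on $n$, $p$, $A$ and $\|M_\B\|_{p\to p}$.
\end{TheoA}

Thus a Solyanik estimate which holds uniformly for the segments also holds for the whole family. A density basis does not come with any lacunary structure, but we will see that the density property alone is enough to iterate this principle. This yields our main result.

\begin{TheoB}
Let $\B$ be a convex density basis in $\R^n$. Then there are constants $0<\gamma<1$ and $C$ such that
$$
C_\B(\alpha)\le1+C(1-\alpha)^\gamma,\qquad 1/2\le\alpha<1 .
$$
If $M_\B$ is bounded on $L^p(\R^n)$, where $2\le p<\infty$, then $\gamma$ and $C$ can be taken to depend only on $n$, $p$ and $\|M_\B\|_{p\to p}$.
\end{TheoB}

Together with \cite{BF,HS}, this shows that for an arbitrary convex basis the limit of $C_\B(\alpha)$ as $\alpha\to1$ is either one or infinity, according to whether or not $\B$ is a density basis. Since $C_\B(\alpha)\ge1/\alpha$, no rate faster than a power is possible. We do not determine the best exponent, and we do not know whether it can be bounded below in terms of $n$ alone.

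The \emph{halo function} of $\B$ is defined by $\phi_\B(u)=u$ for $0\le u\le1$ and $\phi_\B(u)=C_\B(1/u)$ for $u>1$. It is proved in \cite[Section 5]{HP2} that if a convex density basis satisfies $C_\B(\alpha)-1\le C(1-\alpha)^\gamma$ for $\alpha$ close to one, then $\phi_\B$ is locally H\"older continuous of order $\gamma$ on $[0,\infty)$. By Theorem~B that hypothesis always holds.

\begin{CoroC}
The halo function of a convex density basis in $\R^n$ is locally H\"older continuous on $[0,\infty)$.
\end{CoroC}

Theorem A is proved in the first section. Following Nagel, Stein and Wainger \cite{NSW}, one would like to compare the average over $R$ with an average of product type. As no constant factor can be lost, we use the product of the marginals of the uniform measure on $R$. Up to a small error, the frequencies of the difference are covered by cones that each involve only two of the subspaces. At that point we use the key idea of \cite{PR}, which turns such a covering into a signed partition of unity. Theorem~B is proved in the second section, by descending induction on the dimension of the frame. The frames are chosen with the help of the Knaster--Kuratowski--Mazurkiewicz lemma, and the process is stopped by a percolation argument of the type introduced by Bateman and Katz \cite{BK}. The last section contains consequences for coverings and for directional maximal operators.

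\section{Proof of Theorem A}

We first record a fact which is needed in both proofs. If $R$ has its centroid at the origin, then $-R\subset nR$, so that $R-R\subset(n+1)R$. It follows that
\begin{equation}\label{diff}
\frac1{|R-R|}\int_{x+(R-R)}|f|\le(n+1)^nM_\B f(x),\qquad x\in\R^n,\ R\in\B .
\end{equation}

Neither $\theta_\cS$ nor $\|M_\B\|_{p\to p}$ is affected by a linear change of variables. We may therefore suppose that the $V_j$ are the factors of $\R^n=\R^{n_1}\times\dots\times\R^{n_r}$, with their usual norms, and we write $x=(x_1,\dots,x_r)$ and $\xi=(\xi_1,\dots,\xi_r)$. We may also suppose that $\cS$ is homothecy invariant and, since $\theta_\cS\le1$, that $\lambda$ is small. In this section $c$ and $C$ denote positive constants that depend only on $n$, $p$, $A$ and $\|M_\B\|_{p\to p}$.

Given $R\in\cS$, we write $w_j=w_j(R)$ and let $R_j$ be the projection of $R$ onto $\R^{n_j}$. This has diameter $w_j$, and by roundness and John's theorem it contains a ball of radius $w_j/(2nA)$. Let $\mu_j$ be the marginal density on $\R^{n_j}$ of the probability density $\mu_R=\chi_R/|R|$, and set
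$$
Q=R_1\times\dots\times R_r,\qquad \nu_R(x)=\mu_1(x_1)\cdots\mu_r(x_r).
$$
The first lemma deals with these product averages.

\begin{lemma}\label{product}
For all $R\in\cS$ and $x\in R$ we have $\int|f|\nu_R\le C\Mstr f(x)$. Moreover, if $|E|<\infty$ and $0<\tau\le c$, then the union $U'$ of the sets $R\in\cS$ for which $\int_{E^c}\nu_R\le\tau$ satisfies
$$
|U'\setminus E|\le C\tau^a|E|.
$$
\end{lemma}

\begin{proof}
Let $y_j,z_j\in R_j$ and $0<s<1$. By convexity, the section of $R$ over $sy_j+(1-s)z_j$ contains a translate of $s$ times the section over $y_j$. Hence
\begin{equation}\label{sections}
\mu_j(sy_j+(1-s)z_j)\ge s^n\mu_j(y_j).
\end{equation}
Taking $s=1/2$ and integrating in $z_j$, we find that $\mu_j\le4^n/|R_j|$. Thus $\nu_R\le C\chi_Q/|Q|$. This gives the first assertion, as $R\subset Q$ and $Q$ lies in a rectangle of comparable measure with sides parallel to the axes.

Next choose $y\in Q$ with $\mu_j(y_j)\ge1/|R_j|$ for all $j$. By \eqref{sections} we have $\nu_R\ge s^{n^2}/|Q|$ on the set $sy+(1-s)Q\subset Q$, whose measure is at least $(1-ns)|Q|$. If $\int_{E^c}\nu_R\le\tau$, then taking $s=\tau^{1/(n^2+1)}$ we obtain
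\begin{equation}\label{Qfull}
|Q\setminus E|\le(ns+s^{-n^2}\tau)|Q|\le C\tau^{1/(n^2+1)}|Q|.
\end{equation}

Let $x\in R$. The open convex set $(R_j-x_j)/w_j$ lies in the unit ball, and it contains the origin and a ball of radius $1/(2nA)$. It therefore contains a basis $v_1,\dots,v_{n_j}$ of $\R^{n_j}$ drawn from a fixed finite set, namely the points of a sufficiently fine lattice in the unit ball. By convexity it contains the parallelepiped $\sum_l[0,1/n]v_l$, and hence also a slightly larger open one with parallel edges. Taking products, we find an open parallelepiped $P$ with
$$
x\in P\subset Q\quad\text{and}\quad|P|\ge c|Q|,
$$
whose edges are parallel to the vectors of one of at most $C$ fixed bases of~$\R^n$. By \eqref{Qfull} we have $|P\setminus E|\le C\tau^{1/(n^2+1)}|P|$, and it remains to apply \eqref{sol} in the coordinates given by each of these bases.
\end{proof}

We now turn to the difference $\mu_R-\nu_R$. Set $T=6nA\lambda^{-2}$ and, for $\sigma=(j,k)$ and $i\in\Z$, consider the wide cones
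$$
\Psi_{\sigma,i}=\Big\{\xi\in\R^n:\ \xi_k\ne0,\ \ T^{-1}\le2^i\frac{|\xi_j|}{|\xi_k|}\le T\Big\}.
$$
We denote by $i_\sigma(R)$ the integer $i$ for which $R\in\cS_{\sigma,i}$. The composition
$$
\mathcal M=(M_\B+\Mstr)\,\Mstr\,M_\B
$$
is bounded on $L^p(\R^n)$ with norm at most $C$.

\begin{lemma}\label{cover}
For each $R\in\cS$ there is a real Schwartz function $\Phi_R$ such that
\begin{itemize}
\item[(a)] $\|\mu_R-\nu_R-\Phi_R\|_1\le C\lambda$,
\item[(b)] $\widehat{\Phi}_R$ vanishes outside $\bigcup_{\sigma\in\Sigma}\Psi_{\sigma,i_\sigma(R)}$,
\item[(c)] $\big|\int\Phi_Rf\big|\le C\mathcal Mf(x)$ for all $x\in R$ and $f\in L^p(\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r=1$, then $\mu_R=\nu_R$ and we take $\Phi_R=0$, so suppose that $r\ge2$. In each dimension we fix a real, radial Schwartz function $\varphi$ whose Fourier transform equals one on the unit ball $\mathbb B$ and vanishes outside $2\mathbb B$. Let $P_j$ be the operator with multiplier $\widehat\varphi(w_j\xi_j/\lambda)$, and let
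$$
\Pi=\sum_{\substack{J\subset\{1,\dots,r\}\\|J|\ge2}}\ \prod_{j\in J}(I-P_j)\prod_{j\notin J}P_j .
$$
By John's theorem there is a linear map $Y$ with $Y\mathbb B\subset R-R\subset nY\mathbb B$. We define $\psi$ by $\widehat\psi(\xi)=\widehat\varphi(\lambda Y^t\xi)$ and set
$$
\Phi_R=\psi*\Pi(\mu_R-\nu_R).
$$

To prove (a), let $z\in s(R-R)$. If $s<1$, then $R\cap(R+z)$ contains a translate of $(1-s)R$. Thus $\|\mu_R-\mu_R(\cdot-z)\|_1\le2ns$, which is trivial when $s\ge1$. The same bound passes to each marginal, and so it holds for $\nu_R$ with $2n^2s$ in place of $2ns$. Integrating against $\psi$ gives
\begin{equation}\label{smooth}
\|(\mu_R-\nu_R)-\psi*(\mu_R-\nu_R)\|_1\le C\lambda .
\end{equation}
Next fix $j$ and write $x=(x_j,x')$. The operator $\prod_{k\ne j}P_k$ is a convolution in $x'$, at scale $w_k/\lambda$ in the variable $x_k$. As $R_k$ has diameter $w_k$, the translates of its kernel by any two points of $\prod_{k\ne j}R_k$ differ by at most $C\lambda$ in $L^1$. Since $\mu_R$ and $\nu_R$ have the same marginals, $\int(\mu_R-\nu_R)(x_j,x')\,dx'=0$, and so
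$$
\Big\|\Big[\prod_{k\ne j}P_k\Big](\mu_R-\nu_R)\Big\|_1\le C\lambda .
$$
Now $I-\Pi$ is the sum of the terms with $|J|\le1$, and each of these contains such a product as a factor. Hence $\|(I-\Pi)(\mu_R-\nu_R)\|_1\le C\lambda$, which together with \eqref{smooth} proves (a).

To prove (b), suppose that $\widehat\Phi_R(\xi)\ne0$. Then $h_R(\xi)\le n|Y^t\xi|\le2n/\lambda$, and at least two of the numbers $b_l=w_l|\xi_l|$ are at least $\lambda$. Let $b_j\ge b_k$ be the largest two. By roundness and the triangle inequality,
$$
A^{-1}b_j\le h_R(\xi_j)\le h_R(\xi)+\sum_{l\ne j}b_l\le\frac{2n}\lambda+nb_k\le3n\lambda^{-2}b_k .
$$
Thus $1\le b_j/b_k\le T/2$, so that $\xi\in\Psi_{\sigma,i_\sigma(R)}$, where $\sigma$ is whichever of $(j,k)$ and $(k,j)$ belongs to $\Sigma$.

To prove (c), we use that the kernels are even to write
$$
\int\Phi_Rf=\int(\mu_R-\nu_R)\,\Pi(\psi*f).
$$
By \eqref{diff}, applied to the dilates of $R$, and the rapid decay of $\varphi$, we have $|\psi*f|\le CM_\B f$. Also $|\Pi g|\le C\Mstr g$ for continuous $g$. Finally, for $x\in R$, we have $\int|g|\mu_R\le M_\B g(x)$ by definition and $\int|g|\nu_R\le C\Mstr g(x)$ by Lemma~\ref{product}.
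\end{proof}

Fix a real, smooth function $\eta$, supported in $(1/2,2)$, with $\sum_{l\in\Z}\eta(2^lt)=1$ for $t>0$. For $\sigma=(j,k)$, let $K_{\sigma,i}$ be the operator with multiplier
$$
m_{\sigma,i}(\xi)=\sum_{|l-i|\le1+\log_2T}\eta\big(2^l|\xi_j|/|\xi_k|\big),
$$
which is real, even and equal to one on $\Psi_{\sigma,i}$. For $\Gamma\subset\Sigma$ and $\mathbf i=(i_\sigma)_{\sigma\in\Gamma}$ we write $K_{\Gamma,\mathbf i}=\prod_{\sigma\in\Gamma}K_{\sigma,i_\sigma}$. The width of the cones has only a logarithmic cost in the following standard estimate.

\begin{lemma}\label{orth}
Let $\emptyset\ne\Gamma\subset\Sigma$. Then
$$
\sum_{\mathbf i\in\Z^\Gamma}\|K_{\Gamma,\mathbf i}f\|_p^p\le C(\log T)^{p|\Gamma|}\|f\|_p^p\le C\lambda^{-1}\|f\|_p^p .
$$
\end{lemma}

\begin{proof}
Fix $\sigma=(j,k)$ and let $\Delta_l$ have multiplier $\eta(2^l|\xi_j|/|\xi_k|)$. Whatever the signs, the multiplier $m$ of $\sum_l\pm\Delta_l$ satisfies
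$$
|\partial_{\xi_j}^{\alpha}\partial_{\xi_k}^{\alpha'}m(\xi)|\le C_{\alpha,\alpha'}|\xi_j|^{-|\alpha|}|\xi_k|^{-|\alpha'|}.
$$
These operators are therefore uniformly bounded on $L^p$, by the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}. By Khintchine's inequality, and as $p\ge2$,
$$
\sum_l\|\Delta_lf\|_p^p\le\Big\|\Big(\sum_l|\Delta_lf|^2\Big)^{1/2}\Big\|_p^p\le C\|f\|_p^p .
$$
It follows that $\sum_i\|K_{\sigma,i}f\|_p^p\le C(\log T)^p\|f\|_p^p$, and we apply this once for each $\sigma\in\Gamma$.
\end{proof}

We can now prove the theorem. Let $U$ be the union of finitely many sets $R\in\cS$ with $|R\setminus E|\le\delta|R|$. Replacing $E$ by $E\cap U$, we may suppose that $E\subset U$. We divide these sets into two classes.

\medskip

\noindent\textbf{Case $|\int_E\Phi_R|\le\lambda$.} By part (a) of Lemma~\ref{cover},
$$
\int_{E^c}\nu_R=\int_{E^c}\mu_R+\int_E(\mu_R-\nu_R)\le\delta+C\lambda\le C\lambda .
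$$
By Lemma~\ref{product}, the union $U'$ of these sets satisfies
\begin{equation}\label{first}
|U'\setminus E|\le C\lambda^a|U|.
\end{equation}

\noindent\textbf{Case $|\int_E\Phi_R|>\lambda$.} By part (b),
$$
\widehat\Phi_R\prod_{\sigma\in\Sigma}\big(1-m_{\sigma,i_\sigma(R)}\big)\equiv0 .
$$
As in \cite{PR}, we expand the product. Writing $\mathbf i(R)=(i_\sigma(R))_{\sigma\in\Gamma}$ and using Plancherel's theorem, we obtain
$$
\int_E\Phi_R=\sum_{\emptyset\ne\Gamma\subset\Sigma}(-1)^{|\Gamma|+1}\int\Phi_R\,K_{\Gamma,\mathbf i(R)}\chi_E .
$$
One of the terms is at least $2^{-|\Sigma|}\lambda$ in absolute value, and we assign $R$ to the corresponding pair $(\Gamma,\mathbf i(R))$. Let $U_{\Gamma,\mathbf i}$ be the union of the sets assigned to $(\Gamma,\mathbf i)$. By part (c) we have $\mathcal MK_{\Gamma,\mathbf i}\chi_E\ge c\lambda$ on the whole of $U_{\Gamma,\mathbf i}$. Chebyshev's inequality and Lemma~\ref{orth} then yield
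$$
\sum_{\Gamma,\mathbf i}|U_{\Gamma,\mathbf i}|\le C\lambda^{-p}\sum_{\Gamma,\mathbf i}\|K_{\Gamma,\mathbf i}\chi_E\|_p^p\le C\lambda^{-p-1}|U| .
$$
As $\Gamma$ is not empty, the sets which make up $U_{\Gamma,\mathbf i}$ all belong to one segment. Therefore
\begin{equation}\label{second}
\sum_{\Gamma,\mathbf i}|U_{\Gamma,\mathbf i}\setminus E|\le C\lambda^{-p-1}|U|\,\sup_{\sigma\in\Sigma}\,\sup_{i\in\Z}\,\theta_{\cS_{\sigma,i}}(\delta).
\end{equation}
Adding \eqref{first} and \eqref{second} proves Theorem A. \qed

\section{Proof of Theorem B}

By \cite{BF,HS} we can fix $2\le p<\infty$ for which $M_\B$ is bounded on $L^p(\R^n)$, and this is all that we will use about $\B$. All constants in this section are allowed to depend on $n$, $p$ and $\|M_\B\|_{p\to p}$.

We begin with the obstruction that will stop the iteration. Let $N$ be a large integer and let $\varepsilon=2^{-N}/N$. Given $u\in\R^n\setminus\{0\}$, we say that two families $\cS_0,\cS_1\subset\B$ are \emph{$u$--separated} if there is a $\zeta\in\R^n$ such that
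\begin{equation}\label{sep}
h_R(\zeta-bu)\le\varepsilon h_R(u)\quad\text{for all}\quad R\in\cS_b,\ \ b\in\{0,1\}.
\end{equation}
The \emph{splitting number} of a nonempty family is defined recursively:
\begin{itemize}
\item $\spl_u(\cS)\ge0$ for every nonempty $\cS$;
\item $\spl_u(\cS)\ge m+1$ if $\cS$ contains two nonempty $u$--separated subfamilies, each with $\spl_u\ge m$.
\end{itemize}

The terminology, and the logarithmic gain in the following proof, come from the work of Bateman--Katz \cite{BK} and Bateman \cite{B} on directions in the plane; see \cite{KP} for directions in higher dimensions. The importance of separation was pointed out in \cite{HRS}, where a gap in \cite{B} was found (see also \cite{KLP}). The separation \eqref{sep} is so strong that we can give a short direct argument which does not rely on these papers.

\begin{lemma}\label{kakeya}
If $N$ is a sufficiently large constant, then $\spl_u(\B)<N$ for all $u\ne0$.
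\end{lemma}

\begin{proof}
Suppose not. Then there are sets $R_\ell\in\B$, indexed by $\ell\in\{0,1\}^N$, and vectors $\zeta_v$, indexed by the binary words of length less than $N$, such that
$$
h_{R_\ell}(\zeta_v-bu)\le\varepsilon h_{R_\ell}(u)\quad\text{whenever $\ell$ begins with $vb$}.
$$
Multiplying all the vectors by one scalar and dilating each $R_\ell$, we may suppose that $u$ is a unit vector and that $h_{R_\ell}(u)=1$. We write $x=tu+x'$ with $x'\perp u$.

Let $\omega_v$ be independent random variables, uniformly distributed in $\R/\Z$, and let $I_0=[0,\frac12)$ and $I_1=[\frac12,1)$. We say that the edge from $v$ to $vb$ is \emph{open at $x$} if
$$
(\zeta_v-bu)\cdot x+\omega_v\in I_b\pmod 1 .
$$
Let $H_\ell$ be the set of points at which all $N$ edges leading to $\ell$ are open, and let $H=\bigcup_\ell H_\ell$. We define $H^+$ in the same way, replacing each $I_b$ by its closed $\varepsilon$--neighbourhood. Writing $D_\ell=R_\ell-R_\ell$, we have
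\begin{equation}\label{thick}
H_\ell+D_\ell\subset H^+ .
\end{equation}

Fix $x$ and let $\tau=\operatorname{dist}(t,\Z)$. Each edge is open with probability $1/2$, and the two edges leaving a vertex are both open with probability $\tau$. The pairs of edges leaving different vertices are independent. Thus the probability $q_m$ that there is an open path of length $m$ from the root satisfies
$$
q_0=1,\qquad q_{m+1}=q_m-\tau q_m^2 .
$$
Hence $\tau\le q_{m+1}^{-1}-q_m^{-1}\le2\tau$. As there are fewer than $2^{N+1}$ edges, we conclude that
\begin{equation}\label{prob}
\mathbb P(x\in H)\ge\frac1{1+2N\tau},\qquad
\mathbb P(x\in H^+)\le\frac1{1+N\tau}+2^{N+2}\varepsilon .
\end{equation}

Let $\varrho$ exceed the diameters of all the $R_\ell$, and set
\begin{align*}
F&=H\cap\{0\le t\le\tfrac18,\ |x'|\le\varrho\},\\
E&=H^+\cap\{\tfrac14\le t\le\tfrac34,\ |x'|\le2\varrho\}.
\end{align*}
Let $x\in F\cap H_\ell$ and choose $z\in\overline{D_\ell}$ with $u\cdot z=1$. The set $x+\frac7{16}z+\frac3{16}D_\ell$ lies in $x+D_\ell$, and by \eqref{thick} it also lies in $E$. By \eqref{diff} it follows that $M_\B\chi_E\ge c_n$ on $F$, and so $|F|\le C|E|$. Taking expectations and using \eqref{prob},
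$$
\frac{\log(1+N/4)}{2N}=\int_0^{1/8}\frac{dt}{1+2Nt}\le\frac CN,
$$
which is false when $N$ is large.
\end{proof}

From now on $N$ and $\varepsilon$ are fixed. We define the \emph{order} of $\cS\subset\B$, denoted by $\ord(\cS)$, to be the least integer $L\ge0$ for which
$$
\theta_\cS(\delta)\le2\delta^{2^{-L}}\quad\text{for all}\quad0<\delta\le1,
$$
or infinity if there is none. Our aim is to bound the order of $\B$. The order is monotone with respect to inclusion, and the empty family has order zero. As $\theta_\cS\le\theta_\cS^{1/2}$ and $\theta_{\cS\cup\cS'}\le\theta_\cS+\theta_{\cS'}$, a union of two families has order at most one more than the larger of their orders. Thus
\begin{equation}\label{union}
\ord(\cS_1\cup\dots\cup\cS_m)\le m+\max_k\ord(\cS_k).
\end{equation}

For $1\le d\le n$, we consider the following statement.

\medskip

\noindent$(\mathrm H_d)$ \emph{For every $A\ge1$ there is a constant $C_A$ such that, for every frame of dimension $d$ and every finite $A$--round family $\cS\subset\B$,}
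$$
\ord(\cS)\le C_A+\sup_{\sigma\in\Sigma}\,\sup_{i\in\Z}\,\ord(\cS_{\sigma,i}).
$$

\medskip

Theorem A implies $(\mathrm H_n)$. Indeed, if the segments have order at most $K$, then we choose $\lambda$ so that $\lambda^{p+1+a}=\delta^{2^{-K}}$ and obtain $\theta_\cS(\delta)\le C\delta^{c2^{-K}}$. A bounded number of square roots reduces the factor $C$ to $2$. In particular every finite family has finite order, because it is $A$--round, for some $A$, with respect to the frame which consists of $\R^n$ alone.

At the other extreme, $(\mathrm H_1)$ implies Theorem B. For a frame of dimension one, every family is $1$--round and $\Sigma$ is empty, so $(\mathrm H_1)$ says that the finite subfamilies of $\B$ have uniformly bounded order. As the definition of $\theta_\B$ involves only finitely many sets at a time, there is a constant $0<\gamma<1$ such that
\begin{equation}\label{main}
\theta_\B(\delta)\le2\delta^\gamma,\qquad 0<\delta\le1 .
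\end{equation}
Any compact subset of $\{M_\B\chi_E>1-\delta\}$ lies in a finite union $U$ of sets $R\in\B$ with $|R\setminus E|\le\delta|R|$, and by \eqref{main} we have $|U|\le|E|+2\delta^\gamma|U|$. Thus $C_\B(1-\delta)\le1+4\delta^\gamma$ when $\delta^\gamma\le1/4$. For the remaining $\delta\le1/2$ we use that $C_\B(1-\delta)\le2^p\|M_\B\|_{p\to p}^p$.

It therefore remains to deduce $(\mathrm H_d)$ from $(\mathrm H_{d+1})$, where $1\le d<n$. We fix a frame $V_1,\dots,V_r$ of dimension $d$ and a finite $A$--round family $\cS$, and we let $K$ be the supremum of the orders of its segments. Constants may now depend on $A$, but not on the frame, on $\cS$ or on $K$. We set
$$
D=\frac{2A}\varepsilon,\qquad\Lambda=1+6AD,\qquad\kappa=\frac1{4\Lambda^n},\qquad\beta=\frac\kappa{7AD}.
$$
Let $\cN_j$ be a maximal $A\beta$--separated subset of $\{u\in V_j:\frac12\le|u|\le6A\}$, and let $\cN=\bigcup_j\cN_j$. The cardinality of $\cN$ is bounded by a constant, and by roundness
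\begin{equation}\label{net}
D^{-1}w_j(R)\le\varepsilon h_R(u)\quad\text{for all}\quad R\in\cS,\ \ u\in\cN_j .
\end{equation}

The following lemma is the main step. We extend the frame by a vector $\xi$ for which $h_R(\xi)$ is as small as possible on subfamilies of large order. A segment of large order for the extended frame is then either separated from one of these subfamilies, or it provides a better choice of $\xi$.

\begin{lemma}\label{splitting}
Suppose that $(\mathrm H_{d+1})$ holds. Then there is a constant $C_0$ with the following property. If $L\ge K+C_0$ and $\cS'\subset\cS$ has order greater than $L+C_0$, then for some $u\in\cN$ there are two $u$--separated subfamilies of $\cS'$, both of order greater than $L$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $C_0$, which we take to be sufficiently large in terms of them. Let $V=V_1\oplus\dots\oplus V_r$ and fix $e\notin V$. For $\xi\in e+V$ and $\rho\in(0,\infty)^r$, let
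$$
\cG_j(\xi,\rho)=\Big\{R\in\cS':\ h_R(\xi)\le\rho_jw_j(R)=\max_k\rho_kw_k(R)\Big\}.
$$
We say that $(\xi,\rho)$ is \emph{balanced} if $\ord(\cG_j(\xi,\rho))>L$ for every $1\le j\le r$.

\medskip

\noindent\textbf{Choice of the new vector.} To see that balanced pairs exist, we consider the simplex of those $\rho\in[0,1]^r$ with $\sum_j\rho_j=1$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed subsets $F_1,\dots,F_r$ of this simplex have a common point, provided that each $\rho$ belongs to some $F_j$ with $\rho_j>0$. We let $F_j$ be the set of $\rho$ for which
$$
\cS'_j(\rho)=\Big\{R\in\cS':\ \rho_jw_j(R)=\max_k\rho_kw_k(R)\Big\}
$$
has order greater than $L$. As $\cS'$ is finite, $\cS_j'(\rho')\subset\cS_j'(\rho)$ for all $\rho'$ sufficiently close to $\rho$, and so $F_j$ is closed. The families $\cS_j'(\rho)$ with $\rho_j>0$ cover $\cS'$, so by \eqref{union} one of them has order greater than $L$. Thus there is a common point $\rho$. None of the $\cS'_j(\rho)$ is empty, which forces every $\rho_j$ to be positive. It follows that $(e,s\rho)$ is balanced for large $s$.

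For any balanced pair,
$$
\rho_j\ge\min_{R\in\cS'}\ \inf_{\xi\in e+V}\frac{h_R(\xi)}{w_j(R)}>0,
$$
so the infimum of $\rho_1\cdots\rho_r$ over the balanced pairs is positive. We fix a balanced pair $(\xi,\rho)$ for which this product is less than twice the infimum.

\medskip

\noindent\textbf{Localisation.} We apply $(\mathrm H_{d+1})$ to $\cS'$ with the frame $V_1,\dots,V_r,\R\xi$, where $\xi$ is given norm one, so that the new width is $h_R(\xi)$. This yields a segment $\cT\subset\cS'$ of order greater than $L+C_0-C$. As this exceeds $K$, the segment must involve the new width. Hence there are $j\le r$ and $t>0$ such that $\zeta=\xi/t$ satisfies
\begin{equation}\label{tie}
w_j(R)\le h_R(\zeta)\le2w_j(R),\qquad R\in\cT .
\end{equation}
We will pass to subfamilies of $\cT$ four times, without changing its name. Each time we either discard a family of order at most $K+C\le L$, or we keep one of at most $C$ pieces. By \eqref{union}, the order of $\cT$ can be kept greater than $L+C_0-C\ge L$ throughout.

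Give $V_j'=V_j\oplus\R\zeta$ the norm $|v+s\zeta|=(|v|^2+s^2)^{1/2}$, and consider the frame of dimension $d+1$ in which $V_j$ is replaced by $V_j'$. By \eqref{tie}, the width of $R\in\cT$ corresponding to $V_j'$ lies between $w_j(R)$ and $3w_j(R)$. Each segment of $\cT$ for this frame is therefore covered by a bounded number of the original segments of $\cS$, and so has order at most $K+C$. The sets $R\in\cT$ for which
$$
h_R(v+s\zeta)\ge\beta w_j(R)\quad\text{whenever}\quad v\in V_j,\ \ |v|^2+s^2=1,
$$
form a $3/\beta$--round family for this frame. By a second application of $(\mathrm H_{d+1})$, this family has order at most $K+C$, and we discard it.

For each remaining $R$ there is a unit vector with $h_R(v+s\zeta)<\beta w_j(R)$. By roundness and \eqref{tie},
$$
\frac{1-|s|}A\le\frac{|v|}A\le\frac{h_R(v)}{w_j(R)}\le\beta+2|s|,
$$
and as $\beta\le1/(2A)$, this gives $|s|\ge1/(6A)$. Thus $u_R=-v/s$ satisfies
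$$
|u_R|\le6A\quad\text{and}\quad h_R(\zeta-u_R)\le6A\beta w_j(R).
$$
Using \eqref{tie} again, we also have $|u_R|\ge1-6A\beta\ge1/2$, so $u_R$ is within $A\beta$ of a point of $\cN_j$. Passing to a subfamily, we may suppose that this is the same point $u$ for all $R$. Then
\begin{equation}\label{cancel}
h_R(\zeta-u)\le7A\beta w_j(R)=\kappa D^{-1}w_j(R),\qquad R\in\cT .
\end{equation}

\medskip

\noindent\textbf{Case $t\ge D\rho_j$.} For $R\in\cG_j(\xi,\rho)$ we have $h_R(\zeta)\le D^{-1}w_j(R)$. Together with \eqref{cancel} and \eqref{net}, this shows that $\cG_j(\xi,\rho)$ and $\cT$ are $u$--separated. Both have order greater than $L$, as required.

\medskip

\noindent\textbf{Case $t<D\rho_j$.} We show that this contradicts the choice of $(\xi,\rho)$. The sets $R$ for which
$$
\kappa\le\frac{\rho_kw_k(R)}{\rho_lw_l(R)}\le\frac1\kappa\quad\text{for some}\quad k\ne l
$$
lie in a bounded number of segments of $\cS$, and we discard them from $\cT$. Passing to a subfamily for the last time, we find an index $l$ such that
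\begin{equation}\label{dominant}
\rho_kw_k(R)\le\kappa\rho_lw_l(R)\quad\text{for all}\quad k\ne l,\ \ R\in\cT .
\end{equation}
Now set
$$
\xi'=\xi-tu,\qquad\rho_l'=\Lambda\kappa\rho_l,\qquad\rho_k'=\Lambda\rho_k\quad(k\ne l),
$$
and note that $\xi'\in e+V$. If $R\in\cT$, then by \eqref{cancel} and \eqref{dominant},
$$
h_R(\xi')\le\kappa\rho_jw_j(R)\le\kappa\rho_lw_l(R)\le\rho_l'w_l(R)=\max_k\rho_k'w_k(R).
$$
Thus $\cT\subset\cG_l(\xi',\rho')$. If $k\ne l$ and $R\in\cG_k(\xi,\rho)$, then
$$
h_R(\xi')\le h_R(\xi)+6AD\rho_jw_j(R)\le\Lambda\rho_kw_k(R)=\rho_k'w_k(R),
$$
and the index $k$ still attains the maximum. Thus $\cG_k(\xi,\rho)\subset\cG_k(\xi',\rho')$. We have shown that $(\xi',\rho')$ is balanced. However
$$
\rho_1'\cdots\rho_r'=\Lambda^r\kappa\,\rho_1\cdots\rho_r\le\tfrac14\rho_1\cdots\rho_r,
$$
which is less than the infimum.
\end{proof}

To finish, we write $s(\cS')=\sum_{u\in\cN}\spl_u(\cS')$ for nonempty $\cS'\subset\cS$. We claim that, for every integer $m\ge0$,
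$$
\ord(\cS')>K+(m+1)C_0\quad\Longrightarrow\quad s(\cS')\ge m .
$$
This is clear when $m=0$. Suppose that it holds for $m$, and that $\cS'$ has order greater than $K+(m+2)C_0$. Lemma~\ref{splitting} provides $u\in\cN$ and $u$--separated subfamilies $\cS_0,\cS_1$ to which the claim for $m$ applies. Let $\cS_b$ be the one for which $\spl_u$ is smaller, or either of them if these are equal. Then $\spl_u(\cS')\ge\spl_u(\cS_b)+1$, while the other splitting numbers of $\cS'$ are no smaller than those of $\cS_b$. Hence $s(\cS')\ge s(\cS_b)+1\ge m+1$, proving the claim.

By Lemma~\ref{kakeya} we always have $s(\cS')<N|\cN|$, and therefore
$$
\ord(\cS)\le K+(N|\cN|+1)C_0 .
$$
This is $(\mathrm H_d)$, and Theorem B is proved. \qed

\section{Coverings and directional maximal operators}

For a density basis, the selection procedure of C\'ordoba and Fefferman~\cite{CF} produces a subfamily with controlled overlap which covers a fixed proportion of a given union. With \eqref{main} in hand, the same procedure covers as large a proportion as we please.

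\begin{corollary}
Let $\B$ be a convex basis for which $M_\B$ is bounded on $L^p(\R^n)$, where $2\le p<\infty$, and let $\gamma$ be as in \eqref{main}. Let $0<\epsilon<1$. Then every finite subfamily of $\B$, with union $U$, contains sets $R_1,\dots,R_m$ such that
$$
\Big|U\setminus\bigcup_kR_k\Big|\le\epsilon|U|
\quad\text{and}\quad
\Big\|\sum_k\chi_{R_k}\Big\|_{p'}\le(2/\epsilon)^{1/\gamma}\|M_\B\|_{p\to p}|U|^{1/p'} .
$$
\end{corollary}

\begin{proof}
Let $\delta=(\epsilon/2)^{1/\gamma}$. We go through the family in any order, selecting $R$ if the part of it not covered by the sets already selected has measure greater than $\delta|R|$. If $E$ is the union of the selected sets, then $|R\setminus E|\le\delta|R|$ for every member of the family, and the first inequality follows from \eqref{main}. The parts just mentioned are disjoint, so for $g\ge0$,
$$
\int g\sum_k\chi_{R_k}\le\sum_k|R_k|\inf_{R_k}M_\B g\le\frac1\delta\int_UM_\B g .
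$$
The second inequality follows by H\"older's inequality and duality.
\end{proof}

Finally, for $\Omega\subset\mathbb S^{n-1}$, let $M_\Omega$ denote the maximal operator associated to averages over line segments with directions in $\Omega$. Parcet and Rogers \cite{PR} proved that it is bounded on $L^p(\R^n)$, for all $p>1$, when $\Omega$ is lacunary of finite order in their sense. The following corollary applies in particular to those directions.

\begin{corollary}
Suppose that $M_\Omega$ is bounded on $L^p(\R^n)$ for some $1<p<\infty$. Then there are $\gamma,C>0$ with the following property. If $E$ is a Borel set and $1/2\le\alpha<1$, then the union of the line segments with directions in $\Omega$, in which $E$ has linear density greater than $\alpha$, has outer measure at most
$$
\big(1+C(1-\alpha)^\gamma\big)|E| .
$$
\end{corollary}

\begin{proof}
Let $\B$ consist of the open circular cylinders whose axis has its direction in $\Omega$ and whose length is at least their radius. Then $M_\B$ is dominated by a constant multiple of the composition of $M_\Omega$ with the Hardy--Littlewood maximal operator, so $\B$ is a convex density basis. By outer regularity we may suppose that $E$ is open. By Fatou's lemma, each of the segments is then contained in a thin cylinder $R\in\B$ with $|R\cap E|>\alpha|R|$, and the result follows from Theorem~B.
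\end{proof}

\end{document}
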